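\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\FPHP}{\mathrm{FPHP}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\title{The Space of the Functional Pigeonhole Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The monomial space of a polynomial calculus refutation is the largest number of monomials that it holds in memory at one time. We prove that the functional pigeonhole principle with $n+1$ pigeons and $n$ holes needs monomial space $\Omega(n)$, over every field and with variables for negations allowed. This is optimal, and improves the bound $\Omega(\sqrt n)$ of Galesi, Ko\l odziejczyk and Thapen. The result extends to all bounded-degree bipartite graphs that expand by a constant factor greater than $1$.
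\end{abstract}

\section{Introduction}

Let $G=(U,V,E)$ be a bipartite graph, whose vertices in $U$ and $V$ we call \emph{pigeons} and \emph{holes}. Fix a field, and take two variables $x_e,\bar x_e$ for each edge $e$. The \emph{functional pigeonhole principle} $\FPHP(G)$ has the axioms
\[
x_e^2-x_e,\qquad x_e+\bar x_e-1,\qquad \prod_{e\ni u}\bar x_e\quad(u\in U),\qquad x_ex_f\quad(e\ne f\text{ with a common end}).
\]
We evaluate polynomials at sets $\mu\subset E$, putting $x_e=1-\bar x_e=1$ if $e\in\mu$ and $x_e=1-\bar x_e=0$ otherwise. The common zeros of the axioms are then the matchings that cover $U$.

A refutation in \emph{polynomial calculus with resolution} (PCR) is a sequence of sets of polynomials, called \emph{configurations}, which starts with $\emptyset$ and ends with a set containing $1$. Each step erases polynomials, adds an axiom, or infers a polynomial by taking a linear combination or multiplying by a variable. The \emph{monomial space} is the largest number of distinct monomials in a configuration. The first lower bound for this measure concerns the ordinary pigeonhole principle, which omits the axioms $x_ex_f$ for edges at a common pigeon.

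\begin{thm}[Alekhnovich, Ben-Sasson, Razborov and Wigderson \cite{ABRW}]
For $t>n$, every PCR refutation of the ordinary pigeonhole principle on $K_{t,n}$ has monomial space $\Omega(n)$.
\end{thm}

Does this remain true when a pigeon may occupy only one hole? The method of \cite{ABRW} has since given linear bounds for formulas of bounded width, including random $3$-CNFs \cite{FLNRT,BG,BBGHMW}. These proofs maintain a family of assignments built from independent blocks, in which every variable can take both values. Filmus, Lauria, Mik\v sa, Nordstr\"om and Vinyals \cite{FLMNV} showed that the general framework of Bonacina and Galesi \cite{BG} for such arguments cannot handle the functional principle. Galesi, Ko\l odziejczyk and Thapen \cite{GKT} later proved the lower bound $\Omega(\sqrt n)$ by way of resolution width. To our knowledge this has remained the best bound, while the upper bound is $O(n)$. We close the gap.

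\begin{thm}\label{summary}
For every integer $a\ge2$ there is $c>0$ such that, whenever $n<t\le an$, every PCR refutation of $\FPHP(K_{t,n})$ over any field has monomial space at least $cn$.
\end{thm}

This will follow from a theorem about sparse graphs. Write $\Gamma(A)$ for the neighbourhood of $A$, and call $G$ an \emph{$(r,\alpha)$-expander} if $|\Gamma(A)|\ge\alpha|A|$ for every set $A$ of at most $r$ pigeons.

\begin{thm}\label{main}
For all $\Delta\ge1$ and $\alpha>1$ there is $c>0$ with the following property. If $G$ is an $(r,\alpha)$-expander of maximum degree at most $\Delta$, then every PCR refutation of $\FPHP(G)$ over any field has monomial space at least $cr$.
\end{thm}

Both theorems hold even if a step may infer any polynomial that vanishes at all common zeros $\mu\subset E$ of the current configuration.

Our starting point is the work of Roberts \cite{Rob} on tree matchings, which grew out of \cite{BGHW}. As soon as Hall's condition holds with a constant factor to spare, each pigeon can be given two holes so that the chosen edges form trees of bounded size. Such a tree can house its pigeons while leaving any prescribed hole empty, so it can take in one visitor. We allow pigeons to leave their trees, but only at well-separated places. Every variable can then take both values, although the resulting family is not a product. The main new ingredient, Lemma \ref{split}, splits a polynomial that vanishes on this family into vanishing pieces which depend on few trees. It is modelled on the splitting theorem of Lovitz and Petrov \cite{LP} for product tensors.

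Neither the order of the bound nor the condition $\alpha>1$ can be improved.

\begin{prop}\label{tight}
If $|U|>|V|$, then $\FPHP(G)$ has a PCR refutation of monomial space $|V|+O(1)$. For every $n$ there is an $(n,1)$-expander $G$ of maximum degree $2$ such that $\FPHP(G)$ has a PCR refutation of monomial space $O(1)$.
\end{prop}

Section \ref{prelim} constructs the families of assignments and proves the splitting lemma. Theorem \ref{main} is proved in Section \ref{secmain} and Proposition \ref{tight} in Section \ref{sectight}. Section \ref{complete} deduces Theorem \ref{summary}.

\section{Preliminary results}\label{prelim}

We use the following two selection results.

\begin{lem}\label{hall}
Let $(N_j)_{j\in J}$ be a finite family of finite sets, with positive integer demands $q_j$. There is $J_0\subset J$ such that $N=\bigcup_{j\in J_0}N_j$ has at most $\sum_{j\in J_0}q_j$ elements, and the indices $j\notin J_0$ can be given pairwise disjoint sets of $q_j$ elements of $N_j\setminus N$.
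\end{lem}

\begin{proof}
Take $J_0$ maximal subject to the inequality. The sets $N_j\setminus N$ for $j\notin J_0$, each repeated $q_j$ times, then satisfy Hall's condition.
\end{proof}

\begin{thm}[Haxell \cite{Hax}]\label{haxell}
Given disjoint sets of at least $2d$ vertices each in a graph of maximum degree at most $d$, where $d\ge1$, one can choose a vertex from each set so that no two chosen vertices are adjacent.
\end{thm}

Let $G$ be as in Theorem \ref{main}, and fix an integer $q$ with $1+2/q\le\alpha$. In this section and the next, all constants depend only on $\Delta$ and $q$.

A \emph{tree matching} of $X\subset U$ is a set $F$ of edges, two at each pigeon of $X$ and none at other pigeons, whose components are trees with fewer than $2q$ pigeons. The next lemma is a case of \cite[Theorem 1.3]{Rob}. We include a short proof.

\begin{lem}\label{tree}
In any bipartite graph, if $|\Gamma(A)|\ge(1+1/q)|A|$ for all $A\subset X$, then $X$ has a tree matching.
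\end{lem}

\begin{proof}
By Hall's theorem, the edges at $X$ have non-negative integer weights that sum to $q+1$ at each pigeon of $X$ and to at most $q$ at each hole. Choose the support minimal. It is a forest, since weight can be shifted around a cycle. Root each component at a hole. Every pigeon has a child, because $q+1>q$. A pigeon with one child keeps both its edges, and every other pigeon keeps the edges to two of its children.

Let $\nu(v)$ count the holes at or below $v$ in its new component. We claim that the edges from $v$ to its children have total weight at least $\nu(v)-1$. Indeed, suppose that a child $u$ keeps $uv$ and has the child $v'$. By induction $uv'$ has weight at most $q-\nu(v')+1$, so $uv$ has weight at least $\nu(v')$. Summing over $u$ proves the claim. Thus $\nu(v)\le q+1$, and $\nu(v)\le q$ if $v$ has a parent. Each new component therefore has at most $2q$ holes, and it has one pigeon fewer.
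\end{proof}

As in \cite{Rob}, we work with the submodular function $h(A)=|\Gamma(A)|-(1+1/q)|A|$. For $|A|\le r$ we have $|A|/q\le h(A)\le\Delta|A|$. Call $X\subset U$ \emph{closed} if $|X|\le r$, $h(X)\le r/(2q)$, and $h(X')\ge h(X)$ for all $X'\supset X$ with $|X'|\le r$. The empty set is closed, and closed sets have size at most $r/2$. Closures of this general kind are standard in proof complexity; see \cite{AR}.

\begin{lem}\label{closure}
\begin{itemize}
\item[(i)] If $X$ is closed, $X\subset X'$ and $|X'|\le r$, then $X'\setminus X$ has a tree matching that avoids $\Gamma(X)$.
\item[(ii)] Every set of at most $r/(2q\Delta)$ pigeons lies in a closed set.
\item[(iii)] If $X$ is closed and $X_0\subset X$, then there is a closed $X^*$ with $X_0\subset X^*\subset X$ and $|X^*|\le q\Delta|X_0|$.
\end{itemize}
\end{lem}

\begin{proof}
For $A\subset X'\setminus X$, the inequality $h(X\cup A)\ge h(X)$ says that $|\Gamma(A)\setminus\Gamma(X)|\ge(1+1/q)|A|$. So (i) follows from Lemma \ref{tree}. For (ii), minimise $h$ over the supersets of size at most $r$.

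For (iii), let $X^*$ minimise $h$ over the sets between $X_0$ and $X$. Then $|X^*|\le qh(X_0)\le q\Delta|X_0|$ and $h(X^*)\le r/(2q)$. Let $X'\supset X^*$ with $|X'|\le r$. If $|X'|>r/2$, then $h(X')>r/(2q)$. Otherwise $|X\cup X'|\le r$, and
\[
h(X')\ge h(X\cap X')+h(X\cup X')-h(X)\ge h(X\cap X')\ge h(X^*).\qedhere
\]
\end{proof}

We can now describe our families of assignments.

\begin{defn}
A \emph{position} consists of the following.
\begin{itemize}
\item A closed set $X$ and a tree matching $F$ of $X$. The edges at $X$ outside $F$ are \emph{spare}.
\item A set of \emph{ties}. A tie consists of three variables ($x_e$ or $\bar x_e$) whose edges lie in three different trees of $F$. It is \emph{satisfied} if at least one of them is zero. Each tree is used by at most one tie. A \emph{site} is either the union of the three trees of a tie, or a tree used by no tie.
\item A set of disjoint \emph{pairs} of sites.
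\end{itemize}
\end{defn}

Fix a position, and let $I$ be its set of sites. For $i\in I$, let $R(i)$ be the set of sites, including $i$, that have a pigeon with a neighbour in common with a pigeon of $i$. Distinct sites $i,k$ \emph{conflict} if $R(i)\cap R(k)\neq\emptyset$ or $\{i,k\}$ is a pair. Let $N[i]$ consist of $i$ and the sites in conflict with it. Then $R(i)\subset N[i]$, and $|N[i]|\le d$ for a constant $d$. We extend $R$ and $N$ to sets of sites by taking unions. A set of sites is \emph{independent} if no two of them conflict.

A \emph{pattern} at a site is a matching of its pigeons to holes that satisfies its tie, if any, and has at most one spare edge. The pattern, and the site carrying it, is \emph{active} if there is a spare edge and \emph{passive} otherwise. An \emph{arrangement} is a choice of one pattern at each site such that the union is a matching and the active sites are independent. A set $\mu\subset E$ is \emph{legal} if its edges at $X$ form an arrangement. There is no condition on the other edges.

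\begin{lem}\label{flex}
At every site:
\begin{itemize}
\item[(i)] for each hole, some passive pattern avoids it;
\item[(ii)] for each variable of an edge of the site's trees, some passive pattern makes it zero;
\item[(iii)] each spare edge at a pigeon of the site lies in some pattern.
\end{itemize}
\end{lem}

\begin{proof}
Root a tree at a hole and send each pigeon to its child. This matching avoids the root. An edge $uv$ of the tree is omitted when the root is $v$, and used when the root is the other neighbour of $u$. To use a spare edge $uv$, delete $u$ from its tree, and match the two remaining subtrees and the other trees so as to avoid $v$. Each requirement constrains at most two trees, so a third is available to satisfy the tie.
\end{proof}

Let $L_i^0$ be the set of choices of passive patterns on $R(i)$. Let $L_i^1$ be the set of choices of an active pattern at $i$ and passive patterns on $R(i)\setminus\{i\}$ whose union is a matching. Put $L_i=L_i^0\cup L_i^1$, and fix a constant $B$ with $|L_i|<B$ always. If $i$ is active in an arrangement, then the restriction to $R(i)$ lies in $L_i^1$. Conversely, two edges from different sites can share a hole only if one of them is spare, which gives the following.
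\begin{equation}\label{product}
\parbox{0.85\textwidth}{If $T$ is independent, then any choice of an element of $L_i$ for each $i\in T$, and of a passive pattern at each site outside $R(T)$, is an arrangement.}
\end{equation}
In particular, legal sets exist.

For a monomial $m$ and a site $i$, let $m_i$ be the factor of $m$ formed by the variables of edges at pigeons of $i$. Write $m_J=\prod_{i\in J}m_i$, and write $m^i$ for $m_{R(i)}$ regarded as a function $L_i\to\{0,1\}$. The value of $m$ on an arrangement means the value of $m_I$, and $m$ is \emph{live} if this is not always zero. We say that $m$ \emph{forces} $i$ if $m_i$ vanishes on all passive patterns, and we let $A(m)$ be the set of sites that $m$ forces. If $m$ is live, then $A(m)$ is independent. A site $i$ is \emph{visible} to $m$ if $m$ forces no site in conflict with $i$.

For the rest of the section, fix a set of at most $s$ live monomials. Logarithms written $\log$ are to base $2$. Put $\theta=(1-\frac1{2B})^{1/2}$, choose a positive integer $\ell_0$ with $\sum_{\ell>\ell_0}\theta^{\ell/2}<1$, and let $\kappa=\max\{2\ell_0,4/\log(1/\theta)\}$. A non-empty set $Y$ of our monomials is a \emph{knot} if
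\[
|A(m)\triangle A(m')|\le\kappa\log(2|Y|)\qquad\text{for all }m,m'\in Y.
\]
A set of monomials is \emph{knotted} if the knots contained in it form a connected hypergraph on it.

\begin{lem}\label{knots}
There is a set $D_*$ of $O(s)$ sites such that $|(A(m)\triangle A(m'))\setminus D_*|\le40\kappa\sqrt{|g|}$ whenever $g$ is knotted and $m,m'\in g$.
\end{lem}

\begin{proof}
We build $D_*$ in stages, measuring the distance between $m$ and $m'$ by $|(A(m)\triangle A(m'))\setminus D_*|$. An \emph{$a$-component} is a component of the hypergraph of all knots of size at most $4^a$. Such knots have diameter at most $\delta_a=\kappa(2a+1)$. Define $\rho_0=0$ and $\rho_a=2\rho_{a-1}+4\delta_a$, so that $\rho_a\le20\kappa2^a$. After stage $a$, every $a$-component will have diameter at most $\rho_a$. This is trivial for $a=0$.

At stage $a\ge1$, call a knot \emph{big} if its size lies in $(4^{a-1},4^a]$. Take a maximal family of disjoint big knots and a representative from each. There are at most $s/4^{a-1}$ representatives. Consider an $a$-component that is not an $(a-1)$-component. Each $(a-1)$-component inside it meets a big knot, which in turn meets a knot of the family. So each of its monomials can be assigned a representative in the same $a$-component at distance at most $\rho_{a-1}+2\delta_a$.

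Two monomials in a common knot of size at most $4^a$ have representatives at distance at most $2\rho_{a-1}+5\delta_a$. The assigned representatives of the component are therefore joined by a spanning tree with edges of at most this length. Add to $D_*$ the sites on which the two ends of each tree edge differ. These representatives are now at distance $0$, so the component has diameter at most $\rho_a$.

Stage $a$ adds $O(s2^a/4^a)$ sites, so $|D_*|=O(s)$. Finally, a knotted set $g$ lies in an $a$-component for the least $a$ with $4^a\ge|g|$, and $2^a\le2\sqrt{|g|}$.
\end{proof}

We now prove the splitting lemma. Step 2 below adapts the familiar fact that a non-zero sparse polynomial has a non-zero of logarithmic weight \cite{RB}.

\begin{lem}\label{split}
There are a set $D$ of $O(s)$ sites and a partition of the monomials into \emph{groups} with the following properties.
\begin{itemize}
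\item[(a)] If $i\notin D$ is visible to two monomials $m,m'$ of the same group, then $m^i=(m')^i$.
\item[(b)] If $p=\sum c_mm$ vanishes on all arrangements, then so does $p_g=\sum_{m\in g}c_mm$ for every group $g$.
\end{itemize}
\end{lem}

\begin{proof}
A \emph{scheme} consists of a partition into knotted groups, an \emph{anchor} $a_g\in g$ for each group, and sets of sites $D_0\supset D_*$ and $D\supset N[D_0]$, such that (a) holds and
\begin{equation}\label{anchor}
A(a_g)\subset A(m)\cup D_0\qquad\text{for all }m\in g.
\end{equation}
If $i\notin D$ is visible to some $m\in g$, we call $m^i$ the \emph{template} of $g$ at $i$. Choose a scheme that minimises
\[
|D|+C\sum_g\sqrt{|g|},
\]
where $C$ is a large constant fixed in Step 5. The partition into singletons with $D_0=D_*$ and $D=N[D_*]$ is a scheme, so $|D|=O(s)$.

Suppose that (b) fails for $p$. Let $g$ be a smallest group such that $p_g$ does not vanish on all arrangements. Choose an arrangement $\sigma$ with $p_g(\sigma)\ne0$ whose set $S$ of active sites is minimal under inclusion. We shall either separate $g$ from all other groups or improve the scheme.

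\medskip\noindent\emph{Step 1: averages.}
Let $T\supset S$ be independent, and choose a function $w_i$ from $L_i$ to the field for each $i\in T$. The corresponding \emph{average} is
\[
\lambda(f)=\sum_{\omega\in\prod_{i\in T}L_i}\ f(\sigma[\omega])\prod_{i\in T}w_i(\omega_i),
\]
where $\sigma[\omega]$ is obtained from $\sigma$ by putting $\omega_i$ on each $R(i)$. By \eqref{product} these are all arrangements, so $\lambda(p)=0$. For a monomial we have
\[
\lambda(m)=m_{I\setminus R(T)}(\sigma)\prod_{i\in T}\langle w_i,m^i\rangle,
\]
and $\lambda(m)=0$ unless $A(m)\subset T$. We say that $w_i$ \emph{annihilates} $m$ if $\langle w_i,m^i\rangle=0$.

Write $\sigma^i$ for the restriction of $\sigma$ to $R(i)$, and $\mathbf 1_\omega$ for an indicator function. The \emph{options} at $i\in S$ are $\mathbf 1_{\sigma^i}$ and the functions $\mathbf 1_{\sigma^i}-\mathbf 1_\omega$ with $\omega\in L_i^0$. There are at most $B$ of them. By the minimality of $S$,
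\begin{equation}\label{keep}
\lambda(p_g)=p_g(\sigma)\quad\text{if $T=S$ and every $w_i$ is an option.}
\end{equation}
Let $i\in S\setminus A(m)$. If $m$ forces another site of $R(i)$, then every average vanishes on $m$. Otherwise $m^i(\omega)=1$ for some $\omega\in L_i^0$, and either $\mathbf 1_{\sigma^i}$ or $\mathbf 1_{\sigma^i}-\mathbf 1_\omega$ annihilates $m$. Thus, unless every average vanishes on $m$,
\begin{equation}\label{kill}
\text{a uniformly random option at $i\in S\setminus A(m)$ annihilates $m$ with probability at least $1/B$.}
\end{equation}

\medskip\noindent\emph{Step 2: monomials close to $S$.}
Put $\ell(m)=|A(m)\triangle S|$. Taking $T=S$ and independent random options in \eqref{keep} and \eqref{kill} gives
\begin{equation}\label{mass}
\sum_{m\in g,\ A(m)\subset S}(1-1/B)^{\ell(m)}\ge1.
\end{equation}
In particular, some $m\in g$ has $\ell(m)\le B\ln|g|$. For any group $g'$ define
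\[
M(g')=S\setminus(A(a_{g'})\cup D_0),\qquad n(g')=\bigl\lceil40\kappa\sqrt{|g'|}+B\ln(2|g'|)\bigr\rceil.
\]
By Lemma \ref{knots}, each member of $g'$ forces at most $40\kappa\sqrt{|g'|}$ sites of $M(g')$. Hence $|M(g)|\le n(g)$.

The \emph{radius} of a set $\cA\supset g$ of monomials is the largest integer $\ell$ such that either $\ell\le\ell_0$, or at least $\theta^{-\ell/2}$ members of $\cA$ have $\ell(m)\le\ell$. The \emph{centre} of $\cA$ consists of the members with $\ell(m)$ at most the radius. If $m\in\cA$ is outside the centre, then
\begin{equation}\label{sparse}
\ell(m)>\ell_0,\text{ and fewer than $\theta^{-\ell(m)/2}$ members of $\cA$ have the same value of $\ell$.}
\end{equation}
The monomials outside the centre therefore satisfy $\sum\theta^{\ell(m)}<1$. Since $\theta\ge1-1/B$, \eqref{mass} shows that the centre meets $g$. By the choice of $\kappa$, the centre is a knot.

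\medskip\noindent\emph{Step 3: discarding groups.}
Call a site $i$ \emph{open} if $i\notin D$ and $S\cup\{i\}$ is independent. Some $m\in g$ is non-zero at $\sigma$, and every open site is visible to this $m$. So $g$ has a template $\phi_i$ at each open site, and $\phi_i(\sigma^i)=1$. For another group $g'$, let $Z(g')$ be the set of open sites $i$ at which $g'$ has a template different from $\phi_i$.

Let $\cF$ be the set of groups $g'\ne g$ for which $p_{g'}$ does not vanish on all arrangements. They all have size at least $|g|$. Order them by size, breaking ties arbitrarily. We now discard groups from $\cF$, and at each moment we call the largest remaining one the \emph{leader}. First apply the following rule.
\begin{itemize}
\item[(R0)] Discard each $g'$ such that $A(a_{g'})\setminus D_0$ contains a site that is neither in $S$ nor open.
\end{itemize}
Then apply the next two rules for as long as either of them discards a group.
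\begin{itemize}
\item[(R1)] Discard a group that misses the centre of $g\cup\bigcup\cF$.
\item[(R2)] Give the leader $g'$ the set $Z(g')$ and the demand $4d$. Give each other $g'\in\cF$ the set $Z(g')\cup M(g')$ and the demand $4d+2n(g')$. Apply Lemma \ref{hall} and discard the groups outside $J_0$. Each of them \emph{owns} the sites allotted to it.
\end{itemize}
The set given to a remaining group can only shrink as the process runs. So no site has two owners.

\medskip\noindent\emph{Step 4: some group remains.}
Suppose that $\cF$ becomes empty. A group $g'$ discarded by (R2) owns $4d$ sites of $Z(g')$ or $2n(g')$ sites of $M(g')$; fix one alternative for each such group.

In the first case, divide the $4d$ sites into two classes of size $2d$. Apply Theorem \ref{haxell} to the conflict graph and all these classes together. The two sites chosen for $g'$ form a \emph{couple}. In the second case, divide the $2n(g')$ sites into $n(g')$ couples. The couples are disjoint, and their union with $S$ is independent.

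Select one site from each couple, uniformly and independently, and let $T$ consist of $S$ and the selected sites. Define an average as follows.
\begin{itemize}
\item At a site $i$ selected for $g'$ in the first case, choose $w_i$ orthogonal to the template of $g'$ but not to $\phi_i$. This is possible because these are distinct $\{0,1\}$-valued functions and $\phi_i\ne0$. Every monomial with $A(m)\subset T$ has $i$ visible, so $\lambda(p_{g'})=0$.
\item At the $n(g')$ sites selected for $g'$ in the second case, choose options that make $\lambda(m)=0$ for all $m\in g'$. Each such $m$ leaves at least $B\ln(2|g'|)$ of these sites unforced, so \eqref{kill} and a union bound show that the options exist.
\item At all other sites of $S$, choose independent uniformly random options.
\end{itemize}

Let $J$ be the set of sites selected in the first case. Every $m\in g$ with $A(m)\subset T$ has $m^i=\phi_i$ for all $i\in J$, and $\phi_i(\sigma^i)=1$. Replacing $w_i$ by $\mathbf 1_{\sigma^i}$ on $J$ therefore divides $\lambda(p_g)$ by $\prod_{i\in J}\langle w_i,\phi_i\rangle$. By \eqref{keep} the result is $p_g(\sigma)$. So $\lambda(p_g)\ne0$ for every outcome.

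By \eqref{anchor}, all monomials of a group discarded by (R0) force a site outside $T$, so $\lambda$ vanishes on them.

Now let $m$ belong to a group discarded by (R1), and suppose that some average is non-zero on $m$. A site of $A(m)\setminus S$ is unselected with probability at least $1/2$, and then $\lambda(m)=0$. A site of $S\setminus A(m)$ is unselected and receives an option annihilating $m$ with probability at least $1/(2B)$. Keeping at most one site from each couple leaves at least $\ell(m)/2$ independent events of this kind. So $\lambda(m)\ne0$ with probability at most $\theta^{\ell(m)}$.

For each $\ell$, apply \eqref{sparse} at the first time that (R1) discards a monomial with $\ell(m)=\ell$. It shows that $\ell>\ell_0$, and that (R1) discards fewer than $\theta^{-\ell/2}$ such monomials altogether. The expected number of monomials discarded by (R1) with $\lambda(m)\ne0$ is thus less than $1$. For some outcome, then, $\lambda(p_{g'})=0$ for all $g'\ne g$. This gives $\lambda(p)=\lambda(p_g)\ne0$, a contradiction.

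\medskip\noindent\emph{Step 5: merging.}
The process therefore stops with $\cF\ne\emptyset$. Let $g_1$ be the leader, and let $\cF'$ consist of $g$ and the other members of $\cF$. Merge $g_1$ and all groups of $\cF'$ into one group with anchor $a_{g_1}$. Put
\[
D_0'=D_0\cup\bigcup_{g'\in\cF}Z(g')\cup\bigcup_{g'\in\cF'}M(g'),\qquad D'=D\cup N[D_0'].
\]
We check that this is a scheme. Since (R1) does not apply, the centre of the new group is a knot meeting all its constituent groups. So the new group is knotted. By the definition of $M$ and \eqref{anchor},
\begin{equation}\label{common}
\text{every site of $S\setminus D_0'$ is forced by all monomials in the groups of $\cF'$.}
\end{equation}

To verify \eqref{anchor} it suffices, by \eqref{common}, to show that $A(a_{g_1})\setminus D_0'\subset S$. A site $i$ of this set outside $S$ would be open, by (R0). The template of $g_1$ at $i$ would vanish on $L_i^0$, whereas $\sigma^i\in L_i^0$ and $\phi_i(\sigma^i)=1$. Then $i\in Z(g_1)\subset D_0'$, which is impossible.

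To verify (a), let $i\notin D'$. If $i$ is open, then every template at $i$ among the merged groups equals $\phi_i$. If not, then $i$ conflicts with some $k\in S$, and $k\notin D_0'$. By \eqref{common}, $i$ can be visible only to members of $g_1$, and these agree at $i$.

Finally, (R2) discards nothing, so the union of the sets in that rule has size at most the sum of the demands. Also $|M(g)|\le n(g)$, and $n(g')=O(\sqrt{|g'|})$ for all $g'$. Hence
\[
|D'|-|D|\le C_1\sum_{g'\in\cF'}\sqrt{|g'|},
\]
for a constant $C_1$ that does not depend on $C$. For $y\le z$ we have $\sqrt y+\sqrt z-\sqrt{y+z}\ge\sqrt y/2$. Adding the groups of $\cF'$ to $g_1$ one at a time therefore lowers the sum of the square roots of the group sizes by at least $\frac12\sum_{g'\in\cF'}\sqrt{|g'|}$. With $C=2C_1+1$, this contradicts the choice of the scheme.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

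As in \cite{ABRW}, the lower bound rests on a locality lemma, which shrinks a position while preserving the polynomials in memory.

\begin{lem}\label{local}
There is a constant $c_1$ with the following property. Suppose that a set of polynomials, with at most $s\ge1$ distinct monomials in all, vanishes on the legal sets of a position. Then it vanishes on the legal sets of some position with at most $c_1s$ pigeons.
\end{lem}

\begin{proof}
Unless stated otherwise, all notation refers to the given position, with pigeon set $X$ and tree matching $F$. Apply Lemma \ref{split} to the live monomials, obtaining $D$ and the groups. By \eqref{product}, a monomial $m$ that is not live either forces two conflicting sites, or forces a site $i$ such that $m^i$ vanishes on $L_i^1$. Add these one or two sites to $D$. Call a pair, or a site in no pair, a \emph{unit}, and enlarge $D$ to a union of units. We still have $|D|=O(s)$.

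\medskip\noindent\emph{The new position.}
Apply Lemma \ref{hall} with demands $2$, giving each live $m$ the set of units outside $D$ that meet $A(m)$. We obtain a union of units $D_1\supset D$ with $|D_1|\le|D|+4s$, and a set $\cM_1$ of live monomials, such that:
\begin{itemize}
\item every live $m\notin\cM_1$ has $A(m)\subset D_1$;
\item each $m\in\cM_1$ has a \emph{new pair} of sites in $A(m)\setminus D_1$, and these pairs are disjoint.
\end{itemize}
Let $K_1$ consist of $N[D_1]$ and the sites of the new pairs.

Apply Lemma \ref{hall} again with demands $3$. Give each live $m\notin\cM_1$ the set of sites outside $K_1$ at which it contains a variable of an edge of $F$. We obtain $K\supset K_1$ with $|K|\le|K_1|+3s$, and a partition of these monomials into $\cM_0$ and $\cM_2$. Each $m\in\cM_2$ has a \emph{new tie}, consisting of three of its variables on edges of $F$. These lie in three sites outside $K$ that are used by no other new tie. Each $m\in\cM_0$ has all its variables on edges of $F$ at sites of $K$. Since it forces no site outside $K$, it follows that
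\begin{equation}\label{soft}
\text{for $m\in\cM_0$ and $k\notin K$, the factor $m_k$ is a product of variables $\bar x_e$ with $e$ spare.}
\end{equation}
In particular, such a factor equals $1$ on every passive pattern.

Let $X_0$ contain the pigeons of the sites in $R(K)$ and of the sites used by new ties. Lemma \ref{closure}(iii) gives a closed $X^*$ with $X_0\subset X^*\subset X$ and $|X^*|=O(s)$. The new position consists of $X^*$, the edges of $F$ at $X^*$, the new ties, the old ties of sites in $K$, the new pairs, and the old pairs inside $D_1$. Every site of $K$ is a site of the new position, with the same patterns.

Let $\mu$ be legal for the new position. It induces patterns on $K$ whose union is a matching. If $i,k\in K$ are distinct and active in $\mu$, then
\begin{equation}\label{apart}
R(i)\cap R(k)\cap K=\emptyset,\quad\text{and $i,k$ do not conflict if one of them lies in $D_1$.}
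\end{equation}
Indeed, a site in the intersection would make them conflict in the new position. If $i\in D_1$, then moreover $R(i)\subset K$, and any old pair containing $i$ has been kept.

It follows that $\mu$ restricts to an element of $L_i^1$ on $R(i)$ for each active $i\in D_1$, and that the monomials which are not live vanish at $\mu$. Those in $\cM_1$ and $\cM_2$ vanish at $\mu$ because of their new pairs and ties.

Suppose that one of our polynomials is non-zero at $\mu$. Fix the variables of the edges not at $X$ to their values at $\mu$, and drop the monomials that are not live. The result is a combination $p=\sum c_mm_I$ that vanishes on all arrangements. For some group $g$, writing $g_0=g\cap\cM_0$, we have
\[
\sum_{m\in g_0}c_mm_I(\mu)\ne0.
\]
Fix $m_0\in g_0$ with $(m_0)_I(\mu)=1$. We shall construct an arrangement on which $p_g$ is non-zero, contrary to Lemma \ref{split}(b).

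\medskip\noindent\emph{The sites outside $K$.}
We claim that $m_k(\mu)=1$ for all $m\in g_0$ and $k\notin K$. Otherwise, by \eqref{soft}, $m$ contains $\bar x_e$ for a spare edge $e=uv\in\mu$ with $u$ in $k$. Of course $m_0$ does not contain $\bar x_e$. Choose a pattern at $k$ containing $e$. By \eqref{soft}, $(m_0)_k$ equals $1$ on it. At each $i\in R(k)\setminus\{k\}$ we now choose a passive pattern that avoids $v$ and on which $(m_0)_i=1$.
\begin{itemize}
\item If $i\notin K$, use Lemma \ref{flex}(i) and \eqref{soft}.
\item Suppose that $i\in K$ and $v$ is not in a tree of $i$. Every passive pattern avoids $v$. Also $m_0$ does not force $i$, since $A(m_0)\subset D_1$ and $k\notin N[D_1]$.
\item Suppose that $i\in K$ and $v$ is in a tree of $i$. Then $k\in R(K)$, so $u\in X^*$. The new site containing $u$ is active in $\mu$ and conflicts with $i$ in the new position. So the pattern of $\mu$ at $i$ is passive and avoids $v$, and we use it.
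\end{itemize}
This gives an element of $L_k^1$ on which $m_0^k=1$ and $m^k=0$. But $k\notin N[D_1]$, so $k$ lies outside $D$ and is visible to both monomials. This contradicts Lemma \ref{split}(a) and proves the claim. Hence
\begin{equation}\label{nonzero}
\sum_{m\in g_0}c_mm_K(\mu)\ne0.
\end{equation}

\medskip\noindent\emph{The active sites in $K\setminus D_1$.}
Let $g'$ consist of the $m\in g_0$ for which all sites of $A(m)$ are active in $\mu$. It contains $m_0$. Let $i\in K\setminus D_1$ be active in $\mu$. By \eqref{apart}, $i$ is visible to every $m\in g'$, so these monomials have a common function $m^i=\phi$.

By Lemma \ref{flex}(i), the patterns of $\mu$ on $R(i)\cap K$ extend to some $\omega\in L_i^1$. By \eqref{soft}, $m_{R(i)\cap K}(\mu)=\phi(\omega)$ for all $m\in g'$. Taking $m=m_0$ shows that this value is $1$. Since $m_0$ forces no site of $R(i)$, there is also $\omega'\in L_i^0$ with $\phi(\omega')=1$. Replace the patterns on $R(i)\cap K$ by those of $\omega'$. This leaves $m_K$ unchanged for $m\in g'$. Each $m\in g_0\setminus g'$ remains zero, since it forces a passive site.

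By \eqref{apart}, we can make this replacement for all active $i\in K\setminus D_1$ at once, without changing the patterns on $R(k)$ for any active $k\in D_1$.

\medskip\noindent\emph{The arrangement.}
Finally, choose passive patterns at all sites outside $K$. At a site used by a new tie, choose one that makes the corresponding variable zero, using Lemma \ref{flex}(ii). The active sites now lie in $D_1$ and are independent. By \eqref{product} we have an arrangement $\sigma$.

The monomials of $\cM_1$ vanish at $\sigma$, since they force sites outside $D_1$. Those of $\cM_2$ vanish by construction. Each $m\in g_0$ takes the value $m_K(\mu)$. So $p_g(\sigma)\ne0$ by \eqref{nonzero}, which is the required contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that a refutation has monomial space $s\ge1$, where $c_1s+2\le r/(2q\Delta)$. We show by induction that each configuration vanishes on the legal sets of a position with at most $c_1s$ pigeons. The empty position serves for the first configuration. After an erasure or an inference, or on adding $x_e^2-x_e$ or $x_e+\bar x_e-1$, we keep the same position.

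Any other axiom involves only the edges at one or two pigeons. By Lemma \ref{closure}(ii), these pigeons and the current set $X$ lie in a closed set $X'$. By Lemma \ref{closure}(i), we can extend the tree matching to $X'$ by new trees disjoint from the old ones. Keep the ties and pairs. The old sites remain sites and the old conflicts remain conflicts, so every set that is legal for the extended position is legal for the old one. Its edges at $X'$ form a matching covering $X'$, so the axiom vanishes on it as well. Lemma \ref{local} now returns us to a position with at most $c_1s$ pigeons.

The last configuration contains $1$, yet every position has a legal set. This contradiction shows that $(c_1+2)s>r/(2q\Delta)$.
\end{proof}

\section{Optimality}\label{sectight}

The upper bounds use only the ordinary rules of PCR. The first is the standard exhaustive search.

\begin{proof}[Proof of Proposition \ref{tight}]
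Let $n=|V|$ and take distinct pigeons $u_1,\dots,u_{n+1}$. We show by downward induction on $j$ that any product $y=x_{e_1}\cdots x_{e_j}$, with $e_l$ at $u_l$, can be derived in monomial space $n+1-j+O(1)$. If $j=n+1$, then two of the edges share a hole, so $y$ is a multiple of an axiom.

Otherwise let $f_1,\dots,f_k$ be the edges at $u_{j+1}$, and derive $y\bar x_{f_1}\cdots\bar x_{f_k}$ from the axiom for this pigeon. For $l=k,\dots,1$, keep $y\bar x_{f_1}\cdots\bar x_{f_l}$ in memory while deriving $yx_{f_l}$. Then use $x_{f_l}+\bar x_{f_l}-1$ to obtain $y\bar x_{f_1}\cdots\bar x_{f_{l-1}}$. Only one extra monomial is held during each recursive call, and we finish with $y$. The case $j=0$ is a refutation.

For the second statement, let $G$ be the path $u_0v_1u_1\dots v_nu_n$. Any $n$ of its pigeons can be matched, so it is an $(n,1)$-expander. The polynomial $\bar x_{u_0v_1}$ is an axiom. From $\bar x_{u_{l-1}v_l}$ and the axiom at the hole $v_l$ we derive $x_{u_lv_l}$. If $l<n$, the axiom for $u_l$ then gives $\bar x_{u_lv_{l+1}}$, and if $l=n$ it gives $1$. Each step needs a bounded number of monomials, after which the previous ones are erased.
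\end{proof}

\section{The complete graph}\label{complete}

It remains to pass from sparse graphs to $K_{t,n}$. We use the standard existence theorem for expanders (see \cite{HLW}). For every $\beta$ there are $\Delta$ and $\gamma>0$ such that, for every $t$, there is a $(\gamma t,\beta)$-expander of maximum degree at most $\Delta$ with $t$ vertices on each side.

\begin{proof}[Proof of Theorem \ref{summary}]
Take such a graph with $\beta=2a$. Partition its holes into $n$ classes of size at most $a$, and identify each class to a single hole. The result is a $(\gamma t,2)$-expander $G\subset K_{t,n}$ of maximum degree at most $a\Delta$.

In a refutation of $\FPHP(K_{t,n})$, substitute $x_e=0$ and $\bar x_e=1$ for every edge outside $G$. Each axiom becomes zero or an axiom of $\FPHP(G)$, each inference remains sound, and the monomial space does not increase. The proof of Theorem \ref{main} uses only the soundness of inferences, so the space is $\Omega(t)$, and hence $\Omega(n)$.
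\end{proof}

Our constants depend on the degrees of the holes, which is why Theorem \ref{summary} requires $t=O(n)$. We do not know whether the linear bound holds for arbitrarily many pigeons, as it does for the ordinary pigeonhole principle.

\end{document}
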